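# A short proof of the Câmara–Rodman–Spitkovsky theorem on $T_G$ and $T_{\det G}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Câmara, Rodman and Spitkovsky gave conditions under which a block Toeplitz operator $T_G$ shares Fredholmness, defect numbers, invertibility and Coburn's property with $T_{\det G}$. They also gave explicit Wiener–Hopf factorizations of $G$. Their proof relies on the general factorization theory of measurable matrix functions. We prove the whole theorem, for every matrix size and every $1<p<\infty$, without that theory. The operator statements follow from one determinant identity and one step of Gaussian elimination. The factorization is verified directly from its definition.

## 1. The theorem

Fix $n\ge2$ and $1<p<\infty$, and let $1/p+1/q=1$. All functions are defined on $\mathbb R$. Let $H_s^\pm$ be the Hardy spaces of the upper and lower half-planes, and let $P^\pm$ be the Riesz projections. Let $C$ be the algebra of continuous functions on $\mathbb R\cup\{\infty\}$. A matrix belongs to a function space if all its entries do.

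For a bounded matrix function $G$, the Toeplitz operator on $(H_p^+)^n$ is $T_Gu=P^+(Gu)$. Put
$$\lambda_\pm(\xi)=\xi\pm i,\qquad r=\lambda_-/\lambda_+,\qquad \mathcal L_s=\lambda_+L_s,\qquad \mathcal H_s^\pm=\lambda_\pm H_s^\pm .$$
For $1<s<\infty$, the operators $\widetilde P^\pm f=\lambda_+P^\pm(f/\lambda_+)$ map $\mathcal L_s$ into $\mathcal H_s^\pm$, and their sum is the identity. Let $\mathcal R_0$ be the space of rational functions that have no real poles and vanish at infinity.

Let $G$ be invertible in $L_\infty^{n\times n}$. A *Wiener–Hopf (WH) $p$-factorization* of $G$ is a representation $G=G_-DG_+$, with $D=\operatorname{diag}(r^{k_1},\dots,r^{k_n})$ and $k_j\in\mathbb Z$, such that
$$G_-\in\mathcal H_p^-,\qquad G_-^{-1}\in\mathcal H_q^-,\qquad G_+\in\mathcal H_q^+,\qquad G_+^{-1}\in\mathcal H_p^+, \tag{1}$$
and $G_-P^+G_-^{-1}$ is bounded on the dense subspace $G_-\mathcal R_0^n$ of $L_p^n$. The last condition reads
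$$\|G_-P^\pm h\|_p\le K\|G_-h\|_p\qquad(h\in\mathcal R_0^n), \tag{2}$$
and it suffices to check it for one sign. The $k_j$ are the *partial indices*.

**Theorem.** Let $\mathcal A^\pm=H_\infty^\pm+C$ or $\mathcal A^\pm=H_\infty^\pm$. Let $G\in L_\infty^{n\times n}$ and $d=\det G$. Let $\Phi_\pm$ and $\Psi_\pm$ be matrices over $\mathcal A^\pm$, of sizes $n\times(n-1)$ and $(n-1)\times n$, with $\Psi_\pm\Phi_\pm=I$. Suppose that
$$\text{(I)}\quad G\Phi_+=\Phi_-\qquad\text{or}\qquad\text{(II)}\quad \Psi_-G=\Psi_+ .$$

**(a)** $T_G$ is Fredholm if and only if $T_d$ is Fredholm.

**(b)** If $\mathcal A^\pm=H_\infty^\pm$, then $T_G=S_1\operatorname{diag}(I,T_d)\,S_2$ with $S_1,S_2$ invertible. Hence $T_G$ and $T_d$ have isomorphic kernels and isomorphic cokernels, and they are left, right or two-sided invertible simultaneously. If $d\not\equiv0$, then $\ker T_G=\{0\}$ or $\ker T_G^*=\{0\}$.

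**(c)** Let $\mathcal A^\pm=H_\infty^\pm$, and let $d=\gamma_-r^k\gamma_+$ be a WH $p$-factorization, with $k\ge0$ in case (I) and $k\le0$ in case (II). Then $G$ has a WH $p$-factorization with $D=\operatorname{diag}(I_{n-1},r^k)$. Its factors are given by formula (6) below.

This contains Theorems 8, 9 and 10 of [1], which make up the main section of that paper. Section 5 gives the correspondence and corrects a few slips in the printed statements. All numbering refers to the arXiv version of [1].

## 2. Earlier proofs and what is new

For $n=2$, the Riemann–Hilbert case (I) over $H_\infty^\pm$, and over $H_\infty^\pm$ plus rational functions, is due to Câmara, Diogo and Rodman [2]. The recent survey [5] quotes the result in that form. Câmara, Diogo, Karlovich and Spitkovsky [3, Theorem 2.10] gave a short argument with block triangular operators for the Fredholm property and the defect numbers. It covers $n=2$ and $H_\infty^\pm$ data.

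The only proof of the full theorem that I know is the original one in [1]. It completes $\Phi_\pm$ to invertible matrices, makes $G$ triangular, and then applies factorization theory. I keep its reduction to triangular form, and I follow [3] in working with operators. The replacements are as follows.

| Step | Used in [1] | Used here |
|---|---|---|
| Completion | A criterion for one-sided invertibility by minors, Cauchy–Binet, and adjugates (Lemma 1, Theorems 2 and 3, Corollary 1 there) | One determinant identity |
| (a) | Simonenko's theorem that Fredholmness is equivalent to factorability; stability of factorability under $H_\infty^\pm+C$ factors [6, Thm 5.5]; factorability of triangular matrices [6, Cor. 4.1] | One elimination step, modulo compact operators |
| (b) | In addition, Spitkovsky's majorization theorem for partial indices [6, Thm 4.7], and the formulas for defect numbers in terms of partial indices | The same step, with exact equalities |
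| (c) | Factorability from (a), and [6, Thm 3.8] to get (2); the inclusions (1) are stated without proof | A duality lemma and one identity, which prove both (1) and (2) |

What is new is this proof, which treats the three theorems together and quotes no theorem on factorization, scalar or matrix. It also gives the operator equivalence in (b), with no Fredholm assumption.

Besides elementary functional analysis and Sarason's observation that $H_\infty^\pm+C$ is an algebra, we use only the following textbook facts [7].

* **(H1)** $P^\pm$ are bounded on $L_s$ for $1<s<\infty$, and $\int(P^\pm f)g=\int f\,P^\mp g$ for $f\in L_p$, $g\in L_q$.
* **(H2)** $H_p^\pm H_q^\pm\subset H_1^\pm$ and $H_1^+\cap H_1^-=\{0\}$. A nonzero Hardy function is nonzero almost everywhere.
* **(H3)** (Smirnov) If $f\in\mathcal H_p^\pm$, $g\in\mathcal H_q^\pm$ and $fg\in\mathcal L_s$ with $1<s<\infty$, then $fg\in\mathcal H_s^\pm$.

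## 3. Proof of (a) and (b)

The first lemma is an explicit form of the classical fact that a stably free module of rank one is free. Up to sign, the completion is that of [1, Theorem 3].

**Lemma 1.** Let $\Phi$ and $\Psi$ be $n\times(n-1)$ and $(n-1)\times n$ matrices over a commutative unital ring, with $\Psi\Phi=I$. Define a row $\omega$ and a column $\nu$ over the ring by
$$\omega x=\det[\Phi\ \ x],\qquad y\nu=\det\begin{bmatrix}\Psi\\ y\end{bmatrix}$$
for all columns $x$ and rows $y$. Then $U=[\Phi\ \ \nu]$ has determinant $1$ and inverse $\begin{bmatrix}\Psi\\ \omega\end{bmatrix}$.

*Proof.* Multiplying the two determinants gives
$$y\nu\,\omega x=\det\begin{bmatrix}I&\Psi x\\ y\Phi&yx\end{bmatrix}=y(I-\Phi\Psi)x .$$
Thus $\Phi\Psi+\nu\omega=I$, which is the assertion about the inverse. Taking traces, $\det U=\omega\nu=n-(n-1)=1$. ∎

**Triangular form.** Apply Lemma 1 over $\mathcal A^\pm$ to obtain $U_\pm$, and put $F=U_-^{-1}GU_+$. Then $\det F=d$.

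In case (I), the first $n-1$ columns of $F$ form $U_-^{-1}\Phi_-$, so they are those of the identity matrix. In case (II), the first $n-1$ rows form $\Psi_+U_+$, so they are those of the identity matrix. Therefore, for a bounded column $b$ or a bounded row $c$,
$$F=\begin{bmatrix}I&b\\0&d\end{bmatrix}\ \text{ in case (I)},\qquad F=\begin{bmatrix}I&0\\c&d\end{bmatrix}\ \text{ in case (II)}. \tag{3}$$

**Passing to operators.** For bounded symbols $V,W$ we have
$$T_{VW}-T_VT_W=(P^+VP^-)(P^-WP^+).$$
This is zero if $V\in H_\infty^-$ or $W\in H_\infty^+$. It is compact if $V\in C$ or $W\in C$, because the powers $r^j$, $j\in\mathbb Z$, span a dense subspace of $C$ and $P^\pm r^jP^\mp$ has rank at most $|j|$.

Let $\doteq$ mean equality when $\mathcal A^\pm=H_\infty^\pm$, and equality modulo compact operators when $\mathcal A^\pm=H_\infty^\pm+C$. We have shown that $T_{VW}\doteq T_VT_W$ whenever $V\in\mathcal A^-$ or $W\in\mathcal A^+$. Hence
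$$T_G\doteq T_{U_-}T_F\,T_{U_+^{-1}},\qquad T_{U_\pm}T_{U_\pm^{-1}}\doteq I\doteq T_{U_\pm^{-1}}T_{U_\pm}. \tag{4}$$
By (3),
$$T_F=\begin{bmatrix}I&0\\0&T_d\end{bmatrix}\begin{bmatrix}I&T_b\\0&I\end{bmatrix}\qquad\text{or}\qquad T_F=\begin{bmatrix}I&0\\T_c&I\end{bmatrix}\begin{bmatrix}I&0\\0&T_d\end{bmatrix}. \tag{5}$$
The triangular factors with identity diagonal are invertible. So (4) and (5) give
$$T_G\doteq S_1\operatorname{diag}(I,T_d)\,S_2,$$
where $S_1$ and $S_2$ are invertible in the sense of $\doteq$. An operator is Fredholm exactly when it is invertible modulo compact operators. This proves (a), and all of (b) except its last sentence.

By the equivalence just proved, that sentence reduces to Coburn's lemma for $T_d$ [8]. We recall the usual proof (see, for example, [4]). Let $u\in\ker T_d$ and $v\in\ker T_d^*=\ker T_{\bar d}\subset H_q^+$. Then $du\in H_p^-$ and $d\bar v\in H_q^+$, so $du\bar v\in H_1^-\cap H_1^+=\{0\}$. If $u$ and $v$ are both nonzero, (H2) forces $d=0$ almost everywhere. ∎

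## 4. Proof of (c)

We first extend a weighted inequality from rational functions to general ones, by a standard duality argument.

**Lemma 2.** Let $w>0$ almost everywhere, with $w\in\mathcal L_p$ and $1/w\in\mathcal L_q$. Suppose that $\|wP^\pm h\|_p\le K\|wh\|_p$ for all $h\in\mathcal R_0$. Then
$$\|w^{-1}P^\pm f\|_q\le K\|w^{-1}f\|_q\quad(f\in L_p),\qquad \|wP^\pm f\|_p\le K\|wf\|_p\quad(f\in L_q).$$

*Proof.* Let $f\in L_p$ with $f/w\in L_q$. For $h\in\mathcal R_0$,
$$\Big|\int(P^\pm f)h\Big|=\Big|\int f\,P^\mp h\Big|\le K\|f/w\|_q\,\|wh\|_p .$$
By Hahn–Banach there is $v\in L_q$ with $\|v\|_q\le K\|f/w\|_q$ such that $P^\pm f-wv\in\mathcal L_1$ annihilates $\mathcal R_0$. Since $\mathcal R_0$ contains all Poisson kernels, $P^\pm f=wv$. This is the first inequality.

In particular, the hypothesis holds with $(1/w,q)$ in place of $(w,p)$. Applying the first inequality to that pair gives the second. ∎

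By (1) and (2) for $d$, Lemma 2 applies to $w=|\gamma_-|$. Also $1/|\gamma_+|=w/|d|$ lies between two positive multiples of $w$.

**The factors.** Put $\Gamma_\pm=\operatorname{diag}(I,\gamma_\pm)$ and $D=\operatorname{diag}(I,r^k)$. By (3), $F=\Gamma_-(D+B)\Gamma_+$, where
$$B=\begin{bmatrix}0&\beta\\0&0\end{bmatrix},\ \ \beta=\frac b{\gamma_+}\ \text{ in case (I)};\qquad B=\begin{bmatrix}0&0\\ \beta&0\end{bmatrix},\ \ \beta=\frac c{\gamma_-}\ \text{ in case (II)}.$$
Write $B_\pm=\widetilde P^\pm B$ and $\beta_\pm=\widetilde P^\pm\beta$, and define
$$\begin{aligned}G_-&=U_-F_-, & F_-&=\Gamma_-(I+B_-D^{-1}),\\ G_+&=F_+U_+^{-1}, & F_+&=(I+D^{-1}B_+)\Gamma_+.\end{aligned} \tag{6}$$
Since $B_-D^{-1}B_+=0$, we have $F_-DF_+=F$, and so $G_-DG_+=G$. The function $G^{-1}$ is bounded because $1/d$ is. Both $U_\pm$ and $U_\pm^{-1}$ lie in $H_\infty^\pm$, so it remains to verify (1) and (2) for $F_\pm$.

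**Condition (1).** The diagonal entries of $F_\pm$ and $F_\pm^{-1}$ are $1$, $\gamma_\pm$ and $\gamma_\pm^{-1}$, which lie in the required classes. The off-diagonal blocks are:

| | $F_-$ | $F_-^{-1}$ | $F_+$ | $F_+^{-1}$ |
|---|---|---|---|---|
| required class | $\mathcal H_p^-$ | $\mathcal H_q^-$ | $\mathcal H_q^+$ | $\mathcal H_p^+$ |
| case (I) | $r^{-k}\beta_-$ | $-r^{-k}\beta_-/\gamma_-$ | $\gamma_+\beta_+$ | $-\beta_+$ |
| case (II) | $\gamma_-\beta_-$ | $-\beta_-$ | $r^{-k}\beta_+$ | $-r^{-k}\beta_+/\gamma_+$ |

In case (I), $r^{-k}\in H_\infty^-$, $\beta\in\mathcal L_p$, and $\beta/w\in L_\infty\subset\mathcal L_q$. Hence $\beta_\pm\in\mathcal H_p^\pm$, and Lemma 2 applied to $\beta/\lambda_+$ gives $\beta_\pm/w\in\mathcal L_q$.

In case (II), $r^{-k}\in H_\infty^+$, $\beta\in\mathcal L_q$, and $w\beta\in L_\infty\subset\mathcal L_p$. In the same way, $\beta_\pm\in\mathcal H_q^\pm$ and $w\beta_\pm\in\mathcal L_p$.

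With (H3), this gives every inclusion in the table.

**Condition (2).** Below, $\lesssim$ hides constants that do not depend on the test function. Put $\|f\|_*=\|\Gamma_-f\|_p$ and
$$X=\{f\in L_p^{n-1}\times L_q:\ \|f\|_*<\infty\}.$$
By (H1) and Lemma 2, $P^\pm$ are bounded on $(X,\|\cdot\|_*)$. The space $X$ contains $\mathcal R_0^n$, and by the preceding step it contains $B_\pm\mathcal R_0^n$. Moreover $\|Bf\|_*\lesssim\|f\|_*$, because the only nonzero block of $\Gamma_-B\Gamma_-^{-1}$ is $br^k/d$ or $c$, which is bounded.

Let $h\in\mathcal R_0^n$ and $g=(I+B_-D^{-1})h$, so that $\|g\|_*=\|F_-h\|_p$. Let $E$ be the projection onto the last coordinate in case (I), and onto the first $n-1$ coordinates in case (II). Then $EB_-=0$ and $B_-E=B_-$. In particular $Eh=Eg$, so the rational vector $z=D^{-1}P^+Eh$ satisfies
$$\|P^\pm z\|_*\lesssim\|g\|_*,\qquad B_-D^{-1}P^+h=B_-z .$$
The second relation and $B=B_-+B_+$ give the identity
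$$g-BP^+z-B_-P^-z=(I+B_-D^{-1})P^-h+\big(P^+h-B_+P^+z\big). \tag{7}$$
On the right, the first term lies in $(H_p^-)^{n-1}\times H_q^-$ and the second in $(H_p^+)^{n-1}\times H_q^+$. Applying $P^-$ to (7) therefore yields
$$\|F_-P^-h\|_p\lesssim\|g\|_*+\|P^+z\|_*+\|B_-P^-z\|_* .$$
The only possible pole of $P^-z$ is at $i$, and its order is at most $|k|$. So $P^-z$ lies in a fixed finite-dimensional subspace of $\mathcal R_0^n$, on which multiplication by $B_-$ is automatically bounded for $\|\cdot\|_*$. Thus
$$\|F_-P^-h\|_p\lesssim\|g\|_*=\|F_-h\|_p .$$
This is (2), and the theorem is proved. ∎

## 5. Correspondence with the statements of [1]

In the terminology of [1], part (a) says that $T_G$ and $T_{\det G}$ are *nearly Fredholm equivalent*. Part (b) implies that they are *strictly Fredholm equivalent*.

* **Theorem 10** assumes $G\Phi_+=\Phi_-$ with $\Phi_\pm$ left invertible over $\mathcal A^\pm$. This is case (I), with $b=\Psi_-G\nu_+$.
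* **Theorem 9** assumes that $n-1$ columns of $G$ form a matrix $\Phi_-$ that is left invertible over $\mathcal A^-$. This is case (I), with $\Phi_+$ formed by the same columns of $I_n$ and $\Psi_+=\Phi_+^T$. If the omitted column is the last one, $\widehat G_n$, then $U_+=I$ and $b=\Psi_-\widehat G_n$.
* **Theorem 8** assumes that $n-1$ rows of $G$ form a matrix $\Psi_+$ that is right invertible over $\mathcal A^+$. This is case (II), with $\Psi_-$ formed by the same rows of $I_n$ and $\Phi_-=\Psi_-^T$. If the omitted row is the last one, $\widehat G_n$, then $U_-=I$ and $c=\widehat G_n\Phi_+$.

The completions in [1] are $\Phi_e^\pm=U_\pm J$ and $\Psi_e^\pm=JU_\pm^{-1}$, where $J=\operatorname{diag}(I,(-1)^{n-1})$. With this substitution, (6) gives exactly the factors in Theorems 8(c) and 9(c). The factors in Theorem 10(iii), corrected as in item 2 below, are $G_-J$ and $JG_+$.

Four points in the arXiv text need correction or interpretation.

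1. Coburn's alternative requires $\det G\not\equiv0$, as $G=\operatorname{diag}(1,0)$ shows.

2. In Theorem 10(iii), $\widetilde P^\pm$ must be applied to $Q/\gamma_+$, where $Q=(-1)^{n-1}b$. The printed factors use $Q$ itself, and their product has the off-diagonal block $Q\gamma_+$ instead of $Q$.

3. In Theorem 9(c), "$\operatorname{Ind}\det G\le0$" must be read as $\operatorname{Ind}T_{\det G}\le0$, that is, $k\ge0$. The conclusion can fail for $k<0$. For example,
$$\begin{bmatrix}1&r^{-1}\\0&r^{-2}\end{bmatrix}=\begin{bmatrix}1&0\\r^{-1}&1\end{bmatrix}\,r^{-1}\begin{bmatrix}r&1\\-1&0\end{bmatrix}$$
has partial indices $(-1,-1)$ rather than $(0,-2)$.

4. The definition of WH factorization in [1] leaves the invertibility of the symbol in $L_\infty$ tacit. It is needed for the equivalence with Fredholmness stated in Theorem 7 there. The dense domain in that definition is printed with $G_+$ in place of $G_-$.

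**Remark.** One further citation, not used above, sharpens (a). By Douglas's index theorem ([9]; see also [6, §5.1]), $\operatorname{Ind}T_U=\operatorname{Ind}T_{\det U}$ for every matrix $U$ invertible over $H_\infty^\pm+C$. Since $\det U_\pm=1$, formulas (4) and (5) give $\operatorname{Ind}T_G=\operatorname{Ind}T_{\det G}$ whenever these operators are Fredholm, also for $H_\infty^\pm+C$ data.
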